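\documentclass[10pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\lip}{\mathsf{lip}}
\newcommand{\Epi}{\mathsf{Epi}}
\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\MCap}{\mathsf{Cap}_M}
\newcommand{\supp}{\mathsf{supp}}

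\title{Half Space Property in parabolic metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the Half Space Property for all parabolic $\RCD(K,N)$ spaces $\X$, whatever the sign of $K$: a subset of a half space of $\X\times\R$ which is locally the boundary of a perimeter minimizing set is a locally finite union of horizontal slices. This solves a problem left open by Cucinotta and Mondino, who treated the case $K=0$. \par
The result is a case of a theorem on metric measure spaces with no curvature bound. Its main hypothesis is a differentiability property of the total variation, which is sharp for normed planes. \par
We also characterize the proper metric measure spaces satisfying a one-sided version of the Half Space Property. Among $\RCD(K,N)$ spaces, these are exactly the parabolic ones.
\end{abstract}

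\tableofcontents

\section{Introduction}
By a theorem of Hoffman and Meeks \cite{HM}, planes are the only connected proper minimal surfaces of $\R^3$ that lie on one side of a plane. Following Rosenberg, Schulze and Spruck \cite{RSS}, a manifold $\M$ is said to have the Half Space Property if the slices $\M\times\{c\}$ are the only connected proper minimal hypersurfaces in a half space of $\M\times\R$. This property was established for parabolic manifolds in \cite{RSS} when the sectional curvature is bounded, in \cite{CMMR} when the Ricci curvature is bounded below, and by Ding \cite{Ding} in general. Ding only needs a weaker condition, called $M$-parabolicity, in which the Dirichlet energy of a cut-off function $\psi$ is replaced by $\int(\sqrt{1+|\nabla\psi|^2}-1)$. \par
The non-smooth theory was started by Cucinotta and Mondino \cite{CM}. They replaced minimal hypersurfaces by sets that are locally boundaries of perimeter minimizers, and proved the Half Space Property for parabolic $\RCD(0,N)$ spaces. Their proof uses that the distance from a minimal boundary is superharmonic, which fails when $K<0$. In that range they could only treat \emph{global} minimizers. They left open whether the full statement holds for $K<0$. They also pointed out that parabolicity alone is not enough in metric measure spaces, and that it is not clear what should be added to it. \par
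Our first result settles the first problem.

\begin{thm}\label{T1}
Let $K\in\R$, $N\in[1,\infty)$, and let $(\X,\sd,\m)$ be a parabolic $\RCD(K,N)$ space. For $C\subset\X\times\R$ the following are equivalent:
\begin{enumerate}
\item $C$ is locally the boundary of a perimeter minimizing set, and $C\subset\X\times[t_0,\infty)$ for some $t_0\in\R$;
\item $C=\X\times D$, where $D\subset\R$ is locally finite and bounded from below.
\end{enumerate}
\end{thm}

The next theorem addresses the second problem. Metric measure spaces are always assumed to be proper. We call $\X$ \emph{irreducible} if its only functions with zero total variation are the constants. We say that a space has \emph{differentiable total variation} if the density of the absolutely continuous part of $|D(f+\epsilon g)|$ is differentiable at $\epsilon=0$ wherever it is positive (Definition \ref{Ddiff}). PI spaces and the two-sidedness property are recalled in Section \ref{SPI}.

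\begin{thm}\label{T2}
Let $(\X,\sd,\m)$ be an irreducible and $M$-parabolic metric measure space, and let $E\subset\X\times(t_0,\infty)$ have positive measure.
\begin{enumerate}
\item If $E$ is perimeter minimizing in $\X\times\R$, then $E=\X\times(a,\infty)$ for some $a\in\R$.
\item If $\X\times\R$ has differentiable total variation and $E$ is locally perimeter minimizing, then $\partial E$ is a locally finite union of horizontal slices.
\end{enumerate}
If moreover $\X$ is a PI space, and $\X\times\R$ has differentiable total variation and the two-sidedness property, then the equivalence in Theorem \ref{T1} holds for $\X$.
\end{thm}

Items 1 and 2 apply to all proper parabolic $\RCD(K,\infty)$ spaces. Item 1 is stronger than what was known even for $\RCD(K,N)$ spaces, since \cite[Theorems 1.2 and 5.9]{CM} require either that $\partial E$ is connected or that the volume grows slowly. \par
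None of the three conditions that we add to $M$-parabolicity can be dropped. The counterexample \cite[Example 5.10]{CM} is not irreducible. A normed plane has the Half Space Property if and only if its norm is strictly convex (Proposition \ref{Pnorm}), so Theorem \ref{T1} is false for $\mathsf{CD}(0,2)$ spaces. The last assertion of Theorem \ref{T2} fails on a weighted tree, where two-sidedness is missing (Example \ref{Etree}). \par
Theorem \ref{T2} follows from a one-sided statement, which is an exact characterization. A set is \emph{subminimizing} if its perimeter cannot be lowered by removing a relatively compact piece. The \emph{lower envelope} of $F\subset\X\times(t_0,\infty)$ is
\[
u_F(x):=\operatorname{ess\,inf}\{t\in\R:(x,t)\in F\}\in[t_0,+\infty],
\]
and we say that $F$ has a \emph{flat bottom} if $u_F$ is $\m$-a.e.\ constant.

\begin{thm}\label{T3}
For a metric measure space $(\X,\sd,\m)$ the following are equivalent:
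\begin{enumerate}
\item $\X$ is irreducible and $M$-parabolic;
\item every set which is subminimizing in $\X\times\R$ and lies in a half space has a flat bottom.
\end{enumerate}
If $\X\times\R$ has differentiable total variation, they are also equivalent to:
\begin{enumerate}
\item[3.] every locally subminimizing set which lies in a half space has a flat bottom.
\end{enumerate}
\end{thm}

\begin{corollary}\label{C1}
An $\RCD(K,N)$ space with $N<\infty$ is parabolic if and only if it satisfies item 3 of Theorem \ref{T3}.
\end{corollary}

The smooth model for these two statements is Ding's slice theorem for mean concave domains and its converse \cite[Theorem 1.1 and Corollary 1.3]{Ding}. One would also like a converse to the two-sided statement. In the class of spaces of Theorem \ref{T2} this is false: Example \ref{Eline} is a smooth weighted half line that has the Half Space Property and is not $M$-parabolic. We have not been able to decide whether a non-parabolic $\RCD(K,N)$ space can have the Half Space Property. \par
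In the smooth category, we remove both the curvature bound and the convexity of the boundary from \cite[Theorem 1.3]{CM}. For unweighted manifolds without boundary, the next result is contained in \cite{Ding}.

\begin{thm}\label{T4}
Let $(\M,\sd_g,e^{-V}\m_g)$ be a complete, connected, $M$-parabolic weighted manifold, possibly with boundary. Let $S\subset\M\times\R$ be a connected, properly embedded minimal hypersurface which meets $\partial\M\times\R$ orthogonally. If $S$ lies in a half space, then it is a horizontal slice.
\end{thm}

Let us describe the proofs. The difficulty for $K<0$ is that a locally minimal boundary cannot be compared with a barrier on a large region, and no strong maximum principle for minimal boundaries is at hand. We use neither barriers nor distance functions. Let $F$ be locally subminimizing. The union of its upward translates is again locally subminimizing, and it is the epigraph of $u_F$. After truncating $u_F$ to a bounded function $u$, all the superlevel sets of $\varphi(x,t)=t-u(x)$ are locally subminimizing. So $\varphi$ is a local subminimizer of the total variation, which is a convex functional. Moreover $|D\varphi|$ has density at least $1$, so it stays away from the points where this functional is necessarily not differentiable. A partition of unity then shows that $\varphi$ is a global subminimizer. At this point $u$ can be compared with cut-off functions, and $M$-parabolicity forces it to be constant. For a minimizer, we then peel off the lowest slice and repeat, as in \cite{CM}. \par
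The passage from local to global minimality through differentiability is modelled on the sheaf property of $p$-superminimizers, $p>1$, proved by Gigli and Mondino \cite[Proposition 5.1]{GM}. For epigraphs of $\mathsf W^{1,1}_{loc}$ functions on $\RCD(K,N)$ spaces, the equivalence of local and global minimality is due to Cucinotta \cite[Theorem 4]{Cu1}. Here we need a one-sided version for $\BV$ functions, because lower envelopes can jump. \par
Section \ref{S2} fixes the notation and collects basic facts. Section \ref{S3} contains the local to global principle and the spaces to which it applies. Theorem \ref{T3} and Corollary \ref{C1} are proved in Section \ref{S4}, and Theorems \ref{T1} and \ref{T2} in Section \ref{S5}. Section \ref{S6} contains the proof of Theorem \ref{T4} and the examples.

\section{Preliminaries}\label{S2}
A metric measure space $(\X,\sd,\m)$ is a proper metric space with a Radon measure of full support. We write $\lip(f)$ for the local Lipschitz constant of $f$ and $\lambda^1$ for the Lebesgue measure on $\R$. Functions, and sets whose perimeter is considered, are Borel and are identified when they agree almost everywhere. Accordingly, we put
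\[
\partial E:=\{x:\m(B_r(x)\cap E)>0\text{ and }\m(B_r(x)\setminus E)>0\text{ for all }r>0\}.
\]

\subsection{Total variation and perimeter minimizers}
For $O$ open and $f\in\sL^1_{loc}(O)$, set
\[
|Df|(O):=\inf\Big\{\liminf_n\int_O\lip(f_n)\,d\m:\ f_n\in\Lip_{loc}(O),\ f_n\to f\text{ in }\sL^1_{loc}(O)\Big\}.
\]
We write $f\in\BV_{loc}(U)$ if this is finite for all open $O\subset\subset U$, and $f\in\BV^\infty_{loc}(U)$ if in addition $f$ is locally bounded. Then $|Df|$ extends to a Radon measure on $U$, whose Lebesgue decomposition we denote by
\[
|Df|=\rho_f\,\m+|D^sf|.
\]
The perimeter is $P(E,\cdot):=|D1_E|$. The following facts require no assumption on the space, see \cite{Mir,ADM}. The total variation on a Borel set is a seminorm. On open sets it is local and $\sL^1_{loc}$-lower semicontinuous. The coarea formula $|Df|=\int_\R P(\{f>s\},\cdot)\,ds$ holds, complementary sets have the same perimeter, and
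\begin{equation}\label{Esub}
P(E\cup F,\cdot)+P(E\cap F,\cdot)\le P(E,\cdot)+P(F,\cdot).
\end{equation}
If $f,g\in\BV^\infty_{loc}$ and $\eta$ is Lipschitz with values in $[0,1]$, then
\begin{equation}\label{Eglue}
|D(\eta g+(1-\eta)f)|\le\eta\,|Dg|+(1-\eta)\,|Df|+|g-f|\,\lip(\eta)\,\m.
\end{equation}
This follows by applying the corresponding pointwise inequality to optimal approximating sequences. Finally, since $f\mapsto|Df|(O)$ is convex and lower semicontinuous, Jensen's inequality gives
\begin{equation}\label{EJensen}
\Big|D\int_a^bf_s\,ds\Big|(O)\le\int_a^b|Df_s|(O)\,ds
\end{equation}
for $O$ open and $s\mapsto f_s$ continuous in $\sL^1_{loc}(O)$.

\begin{definition}[Minimizers and subminimizers]
Let $U$ be open. A set $E$ of locally finite perimeter in $U$ is \emph{(perimeter) minimizing} in $U$ if $P(E,S)\le P(F,S)$ for every compact $S\subset U$ and every $F$ of locally finite perimeter with $E\Delta F\subset S$. It is \emph{subminimizing} in $U$ if this holds for those $F$ that are contained in $E$. \par
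A function $f\in\BV^\infty_{loc}(U)$ is \emph{subminimizing} in $U$ if $|Df|(S)\le|D(f-\psi)|(S)$ for every compact $S\subset U$ and every non-negative $\psi\in\BV^\infty_{loc}(U)$ vanishing outside $S$. \par
We add the word \emph{locally} when the property holds in some neighbourhood of each point. A set $C$ is \emph{locally the boundary of a perimeter minimizing set} if each point of the space has an open neighbourhood $U$ with a set $E$, minimizing in $U$, such that $\partial E\cap U=C\cap U$.
\end{definition}

The two measures being compared agree outside $S$. So they may be compared on any Borel set containing $S$ on which they are finite.

\begin{lemma}[Unions of subminimizers]\label{Lunion}
If the sets $F_n$, $n\in\mathbb N$, are subminimizing in $U$, then $F:=\bigcup_nF_n$ has locally finite perimeter and is subminimizing in $U$.
\begin{proof}
Let $O\subset\subset U$ be open and let $W$ be a set of locally finite perimeter in $U$ with $U\setminus W\subset\subset O$. Then $P(F_n,O)\le P(F_n\cap W,O)$, so \eqref{Esub} gives $P(F_n\cup W,O)\le P(W,O)$. The set $F_n\cup W$ has the same properties as $W$. By induction and lower semicontinuity,
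\begin{equation}\label{Ehull}
P(F\cup W,O)\le P(W,O)<+\infty.
\end{equation}
Given a compact $S\subset U$, choose open sets $S\subset V\subset\subset O\subset\subset U$ with $V$ of finite perimeter. By the coarea formula, $V$ can be taken to be a sublevel set of $\sd(\cdot,S)$. With $W=U\setminus V$, \eqref{Ehull} shows that $P(F,V)<+\infty$. \par
Now let $F'\subset F$ have locally finite perimeter, with $F\setminus F'\subset S$, and take $W=F'\cup(U\setminus V)$. The sets $F\cup W$ and $W$ agree outside $S$, and in $V$ they coincide with $F$ and $F'$. So \eqref{Ehull} gives $P(F,S)\le P(F',S)$.
\end{proof}
\end{lemma}

\subsection{The area functional and parabolicity}
Let $\Y:=\X\times\R$, with the distance $\sqrt{\sd^2+|\cdot|^2}$ and the measure $\m_\times:=\m\otimes\lambda^1$. We put $H_a:=\X\times(a,\infty)$, and we denote by $F+s$ the vertical translate of $F\subset\Y$ by $s$. For a function $g$ on $\Y$ we write $g^t:=g(\cdot,t)$ and $g^x:=g(x,\cdot)$, and similarly for sets. \par
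Inequalities of the next type appear in \cite{APS} and \cite{Cu2}. We give a proof because we need it with no assumption on $\X$.

\begin{lemma}[Slicing]\label{Lslice}
Let $O\subset\X$ be open, let $I$ be an open interval, and let $g\in\sL^1_{loc}(O\times I)$. If $\alpha,\beta\ge0$ and $\alpha^2+\beta^2\le1$, then
\[
\alpha\int_I|Dg^t|(O)\,dt+\beta\int_O|Dg^x|(I)\,d\m(x)\le|Dg|(O\times I).
\]
\begin{proof}
Let $h\in\Lip_{loc}(O\times I)$ and let $O'\times I'\subset\subset O\times I$ be an open rectangle. Let $h_\delta:=h*\kappa_\delta$ be a standard mollification in the variable $t$ only. For small $\delta$, the function $\partial_th_\delta$ is continuous on $O'\times I'$, so that there
\[
h_\delta(y,s)-h_\delta(x,t)=h_\delta(y,t)-h_\delta(x,t)+(s-t)\big(\partial_th_\delta(x,t)+o(1)\big)\quad\text{as }(y,s)\to(x,t).
\]
It follows that, at every point of $O'\times I'$,
\begin{equation}\label{Etens}
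\lip(h_\delta)^2=\lip(h_\delta^t)^2+(\partial_th_\delta)^2.
\end{equation}
By Fatou's lemma, $\lip(h_\delta)\le\lip(h)*\kappa_\delta$. Hence
\[
\alpha\int_{I'}|Dh_\delta^t|(O')\,dt+\beta\int_{O'}|Dh_\delta^x|(I')\,d\m\le\int_{O\times I}\lip(h)\,d\m_\times.
\]
The left hand side is lower semicontinuous in $\sL^1(O'\times I')$, as one sees by passing to a subsequence along which almost all slices converge. We let $\delta\to0$, then we let $h\to g$ along an optimal sequence, and finally we let $O'\times I'$ increase to $O\times I$.
\end{proof}
\end{lemma}

Taking $\alpha=0$, and approximating $1_{H_a}$ by functions of $t$, we see that $P(H_a,\cdot)=\m\otimes\delta_a$ and that $H_a$ is minimizing in $\Y$. \par
For a bounded function $u$ on $\X$ let
\[
\varphi_u(x,t):=t-u(x),\qquad\Epi(u):=\{\varphi_u>0\}.
\]
If $u\in\BV_{loc}(\X)$, then $|D\varphi_u|\le\m_\times+|Du|\otimes\lambda^1$. Conversely, $\varphi_u\in\BV_{loc}(\Y)$ implies $u\in\BV_{loc}(\X)$ by Lemma \ref{Lslice}. In this case $|D\varphi_u|$ is invariant under vertical translations, so
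\[
|D\varphi_u|=\A(u,\cdot)\otimes\lambda^1
\]
for a Radon measure $\A(u,\cdot)$ on $\X$, the \emph{area} of $u$. Since $\{\varphi_u>s\}=\Epi(u)+s$, the coarea formula shows that $u\in\BV_{loc}(\X)$ if and only if $\Epi(u)$ has locally finite perimeter, and that $\A(u,B)=P(\Epi(u),B\times\R)$. By Lemma \ref{Lslice},
\begin{equation}\label{Elower}
\A(u,O)\ge\sqrt{\m(O)^2+|Du|(O)^2}\quad\text{for every bounded open }O\subset\X.
\end{equation}
So the \emph{excess} $\Exc(u,\cdot):=\A(u,\cdot)-\m$ is a non-negative measure, which vanishes if and only if $|Du|=0$. It is convex in $u$ and unchanged by adding constants. On open sets it is local and lower semicontinuous. From \eqref{Esub} and \eqref{Eglue} we get
\begin{align}
\Exc(u\vee v,\cdot)+\Exc(u\wedge v,\cdot)&\le\Exc(u,\cdot)+\Exc(v,\cdot),\label{Esub2}\\
\Exc(\eta v+(1-\eta)u,\cdot)&\le\eta\,\Exc(v,\cdot)+(1-\eta)\,\Exc(u,\cdot)+|v-u|\,\lip(\eta)\,\m.\label{Eglue2}
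\end{align}
In particular, truncation does not increase the excess. If $u$ is Lipschitz, then $\lip(\varphi_u)^2=1+\lip(u)^2$, and so
\begin{equation}\label{Eupper}
\Exc(u,\cdot)\le\tfrac12\lip(u)^2\,\m.
\end{equation}

\begin{definition}[Parabolicity and $M$-parabolicity]
A function $\psi\in\BV_{loc}(\X)$ is \emph{admissible} for an open ball $B$ if it has compact support, $0\le\psi\le1$, and $\psi=1$ on $B$. We set
\[
\MCap(B):=\inf\{\Exc(\psi,\X):\psi\text{ admissible for }B\}.
\]
The space $\X$ is \emph{$M$-parabolic} if $\MCap(B)=0$ for every ball $B$. It is \emph{parabolic} if, for every ball $B$, the infimum of $\int\lip(\psi)^2\,d\m$ over admissible Lipschitz functions is zero.
\end{definition}

By \eqref{Eupper}, parabolic spaces are $M$-parabolic. On manifolds, $M$-parabolicity is the notion introduced in \cite{Ding}. On $\RCD(K,N)$ spaces, our definition of parabolicity agrees with the one through the heat kernel by \cite[Theorem 1.5]{CM}; compact spaces satisfy both. \par
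A bounded $u\in\BV_{loc}(\X)$ is an \emph{area superminimizer} if $\A(u,S)\le\A(u+v,S)$ for every compact $S$ and every non-negative $v\in\BV^\infty_{loc}(\X)$ vanishing outside $S$.

\begin{lemma}\label{Lgraph}
Let $u\in\BV_{loc}(\X)$ be bounded.
\begin{enumerate}
\item If $\varphi_u$ is subminimizing in $\Y$, then $u$ is an area superminimizer.
\item $\Epi(u)$ is subminimizing in $\Y$ if and only if $u$ is an area superminimizer.
\end{enumerate}
\begin{proof}
Let $v$ and $S$ be as above and let $O\supset S$ be open and bounded. For $L>0$ let $\chi_L(t):=(1-\operatorname{dist}(t,[0,L]))^+$. We compare $\varphi_u$ with
\[
\varphi_u-\chi_Lv=\chi_L\varphi_{u+v}+(1-\chi_L)\varphi_u
\]
on $O\times(-2,L+2)$. By \eqref{Eglue}, we get $L\,\A(u,O)\le L\,\A(u+v,O)+c$, with $c$ independent of $L$. Letting $L\to\infty$ proves item 1. \par
In item 2, the direct implication follows by using $\Epi(u+v)$ as a competitor. For the converse we symmetrize, as in \cite[Proposition 5.4]{CM}. Let $F\subset\Epi(u)$ have locally finite perimeter, with $\Epi(u)\setminus F\subset S\times[-R,R]$, where $S\subset O$ are as before and $|u|\le R$. Set $v(x):=\lambda^1((\Epi(u)\setminus F)^x)$. For $t\in(0,1)$ we have
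\[
\int_{-R-1}^{R+1}1_F(x,t+s)\,ds=\varphi_{u+v}(x,t)+R+1.
\]
By \eqref{EJensen},
\[
|D\varphi_{u+v}|(O\times(0,1))\le\int_\R P(F,O\times(s,s+1))\,ds=P(F,O\times\R).
\]
So $v\in\BV^\infty_{loc}(\X)$, and $P(\Epi(u),O\times\R)=\A(u,O)\le\A(u+v,O)\le P(F,O\times\R)$.
\end{proof}
\end{lemma}

\subsection{PI spaces and the $\RCD$ condition}\label{SPI}
We call $\X$ a \emph{PI space} if it is connected and, for every compact set, the doubling inequality and a weak $(1,1)$-Poincar\'e inequality hold on all sufficiently small balls centred in that set. It is a \emph{uniform} PI space if the constants and the bound on the radii do not depend on the compact set. If $\X$ is a PI space, so is $\Y$. \par
The essential boundary $\partial^eE$ is the set of points where both $E$ and its complement have positive upper density. We denote by $\mathcal H$ the codimension one Hausdorff measure. The following facts about PI spaces are all of a local nature.
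\begin{enumerate}
\item[(P1)] If $|Df|(U)=0$ and $U$ is open, then $f$ is locally constant in $U$. In particular, PI spaces are irreducible.
\item[(P2)] If $E$ has locally finite perimeter, then $P(E,\cdot)$ has the same null sets as the restriction of $\mathcal H$ to $\partial^eE$ \cite{Amb}.
\item[(P3)] If $E$ is minimizing in $U$, then $\partial E\cap U=\partial^eE\cap U$, by the density estimates of \cite{KKLS}. This set is also the topological boundary of the open representative of $E$, which is the convention used in \cite{CM}.
\item[(P4)] If $f\in\BV_{loc}$, almost all of the space is covered by countably many Borel sets on each of which $f$ agrees with a Lipschitz function. This is the usual consequence of the Poincar\'e inequality and of the weak type estimate for the maximal function of $|Df|$, see \cite[Chapter 8]{HKST} for the argument.
\end{enumerate}
A PI space has the \emph{two-sidedness property} if
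\[
\mathcal H\big(\partial^eE\cap\partial^eF\cap\partial^e(E\cup F)\big)=0
\]
for all disjoint sets $E,F$ of finite perimeter. This condition comes from \cite{BPR}. As observed there, it holds whenever sets of finite perimeter have density $1/2$ at $\mathcal H$-a.e.\ point of their essential boundary. \par
For the $\RCD$ condition we refer to \cite{AGS,Gig}. If $\X$ is $\RCD(K,N)$ with $N\le\infty$, then $\Y$ is $\RCD(K\wedge0,N+1)$ \cite{AGS2,EKS}, and $\X$ is irreducible by the Poincar\'e inequality of \cite{Raj}. For $N<\infty$, $\RCD(K,N)$ spaces are uniform PI spaces. They have the density $1/2$ property by \cite[Proposition 4.2]{BPS}, and hence the two-sidedness property.

\section{Differentiability of the total variation}\label{S3}
Let $f,g\in\BV^\infty_{loc}$. By convexity, the functions $n(\rho_{f+g/n}-\rho_f)$ are a.e.\ non-increasing in $n\in\mathbb N$, and they are bounded in absolute value by $\rho_g$. We denote their limit by $\rho'(f;g)$. It is subadditive in $g$, and
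\begin{equation}\label{Econv}
\rho'(f;g)\le\rho_{f+g}-\rho_f.
\end{equation}

\begin{definition}[Differentiable total variation]\label{Ddiff}
A metric measure space has \emph{differentiable total variation} if, for all $f,g\in\BV^\infty_{loc}$,
\[
\rho'(f;g)+\rho'(f;-g)=0\quad\text{a.e.\ on }\{\rho_f>0\}.
\]
\end{definition}

In this case $g\mapsto\rho'(f;g)$ is odd and subadditive on $\{\rho_f>0\}$, hence additive there. The definition asks nothing of the singular part of the total variation. In the next proof, \eqref{Eglue} takes care of it.

\begin{thm}[Key step: from local to global]\label{Tloc}
Let $\Y$ have differentiable total variation, and let $\varphi\in\BV^\infty_{loc}(\Y)$ satisfy $\rho_\varphi>0$ almost everywhere. If $\varphi$ is locally subminimizing, then it is subminimizing in $\Y$.
\begin{proof}
Let $\psi\in\BV^\infty_{loc}(\Y)$ be non-negative and vanish outside a compact set $S$. Choose $\eta_1,\dots,\eta_k\in\Lip_c(\Y)$ with values in $[0,1]$, such that $\sum_i\eta_i=1$ on $S$ and $\varphi$ is subminimizing in a neighbourhood of each $\supp(\eta_i)$. For $\epsilon=1/n$ we have
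\[
|D\varphi|(S)\le|D(\varphi-\epsilon\eta_i\psi)|(S).
\]
Write $\varphi-\epsilon\eta_i\psi=\epsilon\eta_i(\varphi-\psi)+(1-\epsilon\eta_i)\varphi$. Taking singular parts in \eqref{Eglue},
\[
|D^s(\varphi-\epsilon\eta_i\psi)|\le|D^s\varphi|+\epsilon\eta_i\,\sigma,\qquad\text{where }\sigma:=|D^s(\varphi-\psi)|-|D^s\varphi|.
\]
We combine the two inequalities, divide by $\epsilon$, and let $n\to\infty$. By dominated convergence,
\[
0\le\int_S\rho'(\varphi;-\eta_i\psi)\,d\m_\times+\int_S\eta_i\,d\sigma.
\]
Since $\rho_\varphi>0$ a.e., the first integrand is additive in its second argument. Summing over $i$ and using \eqref{Econv}, we get
\[
0\le\int_S\rho'(\varphi;-\psi)\,d\m_\times+\sigma(S)\le|D(\varphi-\psi)|(S)-|D\varphi|(S).\qedhere
\]
\end{proof}
\end{thm}

We now give two classes of spaces to which this applies. The heat flow approximation in the first proof is close to the one used in \cite[Theorem 1]{Cu2} for the area functional.

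\begin{proposition}\label{PRCD}
Proper $\RCD(K,\infty)$ spaces have differentiable total variation. In particular, this holds for $\Y$ whenever $\X$ is a proper $\RCD(K,N)$ space with $N\le\infty$.
\begin{proof}
Call the space $(\X,\sd,\m)$. By locality, it is enough to consider bounded $\BV$ functions with compact support. Let $P_s$ be the heat flow and let $\bar P_s$ be the dual flow on finite measures. Recall that $\bar P_s\mu$ is absolutely continuous for $s>0$, has the same mass as $\mu$, and converges narrowly to $\mu$ as $s\to0$ \cite{AGS}. By \cite[Proposition 3.1]{BG}, $P_sf\in\mathsf W^{1,2}(\X)$ and
\[
|DP_sf|\le|\nabla P_sf|\,\m\le e^{-Ks}\bar P_s|Df|=:h_s\m,
\]
where $|\nabla\cdot|$ is the minimal relaxed gradient. We claim that $|\nabla P_sf|\to\rho_f$ in measure as $s\to0$. \par
We have $\int h_s\,d\m\to|Df|(\X)$, while $\liminf\int|\nabla P_sf|\,d\m\ge|Df|(\X)$ by lower semicontinuity. So $h_s-|\nabla P_sf|\to0$ in $\sL^1$. Next, $e^{Ks}h_s$ is the sum of $P_s\rho_f$, which tends to $\rho_f$ in $\sL^1$, and of the density of $\bar P_s|D^sf|$. The measure $|D^sf|$ is concentrated on open sets $O$ of arbitrarily small $\m$-measure. For such $O$, narrow convergence gives $\bar P_s|D^sf|(\X\setminus O)\to0$. Hence the density of $\bar P_s|D^sf|$ tends to zero in measure, and the claim follows. \par
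The heat flow is linear and $|\nabla\cdot|$ satisfies the parallelogram identity. Passing to the limit,
\[
\rho_{f+g/n}^2+\rho_{f-g/n}^2-2\rho_f^2=2n^{-2}\rho_g^2\quad\text{a.e.}
\]
Multiplying by $n$ and letting $n\to\infty$, we obtain $2\rho_f\big(\rho'(f;g)+\rho'(f;-g)\big)=0$.
\end{proof}
\end{proposition}

The second hypothesis below is the infinitesimal strict convexity of \cite{Gig}.

\begin{proposition}\label{PPI}
Let $\X$ be a PI space. Assume that for all Lipschitz functions $f,g$ on $\X$ we have $|Df|=\lip(f)\,\m$, and that $\epsilon\mapsto\lip(f+\epsilon g)^2(x)$ is differentiable at $\epsilon=0$ for $\m$-a.e.\ $x$. Then $\Y$ has differentiable total variation.
\begin{proof}
For $h\in\Lip(\Y)$, set $N_h:=(\lip(h^t)^2+(\partial_th)^2)^{1/2}$. We first show that $\rho_h=N_h$. Lemma \ref{Lslice}, the first hypothesis and Lebesgue's differentiation theorem give $\rho_h\ge\alpha\,\lip(h^t)+\beta|\partial_th|$ a.e. Taking a countable dense set of pairs $(\alpha,\beta)$, we get $\rho_h\ge N_h$. On the other hand, \eqref{Etens} and the inequalities of Fatou and Minkowski give $\lip(h_\delta)\le N_h*\kappa_\delta$. Letting $\delta\to0$, we get $|Dh|\le N_h\m_\times$. \par
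By the second hypothesis and Fubini's theorem, $\epsilon\mapsto N_{f+\epsilon g}^2$ is differentiable at $0$ almost everywhere when $f,g\in\Lip(\Y)$. So the identity in Definition \ref{Ddiff} holds for Lipschitz functions. \par
To pass to $\BV$ functions, we note that $\rho_h=0$ a.e.\ on $\{h=0\}$ for every $h\in\BV_{loc}(\Y)$. Indeed, let $Z$ be the set of density points of $\{h=0\}$. For $s\ne0$, $Z$ does not meet $\partial^e\{h>s\}$, so $|Dh|(Z)=0$ by (P2) and the coarea formula. Hence, if $f=\tilde f$ and $g=\tilde g$ on a Borel set, then $\rho_{f\pm g/n}=\rho_{\tilde f\pm\tilde g/n}$ and $\rho_f=\rho_{\tilde f}$ a.e.\ on that set. We conclude by (P4).
\end{proof}
\end{proposition}

Proposition \ref{PPI} applies to complete connected weighted manifolds, with or without boundary, and to finite dimensional spaces with a strictly convex norm.

\section{Proof of Theorem \ref{T3}}\label{S4}
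We first show that truncated lower envelopes are area superminimizers. This step does not use parabolicity.

\begin{proposition}[Key step: lower envelopes]\label{Penv}
Let $F\subset H_0$. Assume either that $F$ is subminimizing in $\Y$, or that $F$ is locally subminimizing and $\Y$ has differentiable total variation. Then $u:=u_F\wedge1$ belongs to $\BV_{loc}(\X)$ and is an area superminimizer.
\begin{proof}
The function $u_F$ is measurable by Fubini's theorem. Define
\[
G:=H_1\cup\bigcup_{q\in\mathbb Q,\ q\ge0}(F+q).
\]
Each slice $G^x$ satisfies $G^x+q\subset G^x$ for all rational $q\ge0$. By continuity of translations in $\sL^1_{loc}(\R)$, it is a half line up to a null set. Its essential infimum is $u(x)$, so $G=\Epi(u)$. \par
If $F$ is subminimizing in $\Y$, then so is $G$ by Lemma \ref{Lunion}, and we conclude by Lemma \ref{Lgraph}. \par
Now suppose that $F$ is only locally subminimizing, and fix $x_0\in\X$. The segment $\{x_0\}\times[-1,2]$ is compact and $F$ is empty in $\{t<0\}$. So there are a ball $B\ni x_0$ and $\delta\in(0,1)$ such that $F$ is subminimizing in $B\times I$ for every open interval $I\subset(-\infty,2)$ of length $\delta$. The same is then true for $F+q$ with $q\ge0$, and so for $G$ by Lemma \ref{Lunion}. Any other interval of length $\delta$ lies in $(1,\infty)$, and then $B\times I\subset G$. Therefore $G$ has locally finite perimeter, $u\in\BV_{loc}(\X)$, and all the sets
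\[
\{\varphi_u>s\}=G+s,\qquad s\in\R,
\]
are subminimizing in $B\times I$ for \emph{every} open interval $I$ of length $\delta$. \par
Let $\psi\in\BV^\infty_{loc}(\Y)$ be non-negative and vanish outside a compact set $S\subset B\times I$. For a.e.\ $s$, the set $\{\varphi_u-\psi>s\}$ is a competitor for $\{\varphi_u>s\}$ and is contained in it. By the coarea formula, $|D\varphi_u|(S)\le|D(\varphi_u-\psi)|(S)$. Thus $\varphi_u$ is locally subminimizing. By \eqref{Elower}, $\rho_{\varphi_u}\ge1$. So $\varphi_u$ is subminimizing in $\Y$ by Theorem \ref{Tloc}, and Lemma \ref{Lgraph} concludes the proof.
\end{proof}
\end{proposition}

\begin{proposition}[Liouville property]\label{PLiou}
The space $\X$ is irreducible and $M$-parabolic if and only if every area superminimizer with values in $[0,1]$ is constant.
\begin{proof}
Let $u$ be an area superminimizer with values in $[0,1]$, let $\psi$ be admissible for a ball $B$, and let $S:=\supp(\psi)$. Since $u\vee\psi-u$ vanishes outside $S$, we have $\Exc(u,S)\le\Exc(u\vee\psi,S)$. By \eqref{Esub2}, $\Exc(u\wedge\psi,S)\le\Exc(\psi,S)$. As $u\wedge\psi=u$ on $B$, we obtain
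\[
\Exc(u,B)\le\MCap(B).
\]
If $\X$ is $M$-parabolic, then $|Du|=0$ by \eqref{Elower}. If $\X$ is also irreducible, $u$ is constant. \par
If $\X$ is not irreducible, the coarea formula provides a non-constant function $1_Z$ with zero total variation. It has zero excess, so it is an area superminimizer. \par
Finally, suppose that $c:=\MCap(B)>0$ for some ball $B$, and let $\psi_n$ be a minimizing sequence. The admissible class and the excess are convex. By weak compactness in $\sL^2_{loc}$ and Mazur's lemma, we may assume that $\psi_n\to u$ in $\sL^1_{loc}$. Then $0\le u\le1$, $u=1$ on $B$, and $u\in\BV_{loc}(\X)$ by \eqref{Elower} and lower semicontinuity. We show that $u$ is a non-constant area superminimizer. \par
\textbf{Step 1}: $u$ is an area superminimizer. Let $v\in\BV^\infty_{loc}(\X)$ be non-negative and vanish outside a compact set $S$. Let $\eta\in\Lip_c(\X)$ take values in $[0,1]$ and equal $1$ near $S$. The function $\eta(u+v)+(1-\eta)\psi_n$ becomes admissible after truncation at $1$. By \eqref{Eglue2},
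\[
c\le\int\eta\,d\Exc(u+v,\cdot)+\Exc(\psi_n,\X)-\int\eta\,d\Exc(\psi_n,\cdot)+\int|u-\psi_n|\,\lip(\eta)\,d\m.
\]
Letting $n\to\infty$ and using lower semicontinuity, we get $\int\eta\,d\Exc(u,\cdot)\le\int\eta\,d\Exc(u+v,\cdot)$. The two measures agree outside $S$, so $\A(u,S)\le\A(u+v,S)$. \par
\textbf{Step 2}: $u$ is not constant. Otherwise $u\equiv1$. Let $\theta$ be Lipschitz and admissible for $B$, and let $\eta$ be as above, with $S=\supp(\theta)$. For $\epsilon\in(0,1)$ the function
\[
\eta(1-\epsilon+\epsilon\theta)+(1-\eta)(1-\epsilon)\psi_n
\]
is admissible. By \eqref{Eglue2}, \eqref{Eupper} and convexity,
\[
c\le\frac{\epsilon^2}2\int\lip(\theta)^2\,d\m+(1-\epsilon)\Exc(\psi_n,\X)+\int|1-\psi_n|\,\lip(\eta)\,d\m.
\]
Letting $n\to\infty$ gives $c\le\frac\epsilon2\int\lip(\theta)^2\,d\m$. Since $\epsilon$ is arbitrary, $c=0$, a contradiction.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
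Assume item 1, and let $F$ be as in item 2 or in item 3. If $F$ is negligible, then $u_F=+\infty$ a.e. Otherwise we translate $F$ so that $\operatorname{ess\,inf}_\X u_F=0$. By Propositions \ref{Penv} and \ref{PLiou}, $u_F\wedge1$ is constant, and so $u_F=0$ a.e. \par
Item 3 clearly implies item 2. If item 1 fails, Proposition \ref{PLiou} gives a non-constant area superminimizer $u$ with values in $[0,1]$. By Lemma \ref{Lgraph}, $\Epi(u)$ is subminimizing in $\Y$. Its lower envelope is $u$, so item 2 fails.
\end{proof}

The next proposition was proved for manifolds by Ding \cite{Ding}, also by an averaging argument.

\begin{proposition}\label{Ppar}
An $M$-parabolic uniform PI space is parabolic.
\begin{proof}
Let $\lambda\ge1$ be the dilation factor in the Poincar\'e inequality. Fix $r>0$ so small that the doubling and Poincar\'e inequalities hold for radii up to $100\lambda r$. Below, $c$ denotes constants depending only on $r$ and on these inequalities. Let $\{x_i\}$ be a maximal $r$-separated set, $B_i:=B_r(x_i)$ and $B_i':=B_{4\lambda r}(x_i)$. The balls $B_i'$ have bounded overlap. Let $\{\theta_i\}$ be a $c$-Lipschitz partition of unity with $\theta_i=0$ outside $B_{2r}(x_i)$. \par
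Given a ball $B$, let $\psi$ be admissible for a ball containing the $3r$-neighbourhood of $B$. Let $\psi_i$ be the mean of $\psi$ on $B_i$. Then $\hat\psi:=\sum_i\psi_i\theta_i$ is Lipschitz and admissible for $B$. Put $s_j:=|D\psi|(B_j')/\m(B_j')$. On $B_j$ we have
\[
\lip(\hat\psi)\le c\max\{|\psi_i-\psi_j|:\sd(x_i,x_j)<3r\}\le c\,(1\wedge s_j),
\]
by the Poincar\'e inequality on $B_{4r}(x_j)$ and the bound $0\le\psi\le1$. By \eqref{Elower},
\[
\Exc(\psi,B_j')\ge\m(B_j')\Big(\sqrt{1+s_j^2}-1\Big)\ge\tfrac13\,\m(B_j')\,(1\wedge s_j)^2.
\]
Summing over $j$, we get $\int\lip(\hat\psi)^2\,d\m\le c\,\Exc(\psi,\X)$, and the right hand side can be made arbitrarily small.
\end{proof}
\end{proposition}

Corollary \ref{C1} follows from Theorem \ref{T3} and Propositions \ref{PRCD} and \ref{Ppar}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}
The first lemma removes the lowest slice from the boundary of a minimizer. It corresponds to the last part of \cite[Section 4]{CM}, where blow-ups and the Euclidean Bernstein property are used. Slicing allows us to do without them.

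\begin{lemma}[Peeling]\label{Lpeel}
Let $E\subset H_a$ have locally finite perimeter in $\Y$, with $u_E=a$ almost everywhere, and let $F:=H_a\setminus E$. Then $u_F>a$ almost everywhere, and $F$ is minimizing in every open set in which $E$ is minimizing.
\begin{proof}
We may assume that $a=0$. By Lemma \ref{Lslice}, for $\m$-a.e.\ $x$ the set $E^x$ has locally finite perimeter in $\R$. So it is a locally finite union of intervals. Since $u_E(x)=0$, it contains an interval of the form $(0,\delta(x))$. In particular, $u_F>0$ a.e. We claim that
\begin{equation}\label{Epeel}
P(E,\cdot)\ge P(H_0,\cdot)+P(F,\cdot).
\end{equation}
Outside $\X\times\{0\}$ this holds by locality. Let $O\subset\X$ be open and bounded and let $r>0$. Almost every $E^x$ has a jump at $0$, so Lemma \ref{Lslice} gives $P(E,O\times(-r,r))\ge\m(O)$. Letting $r\to0$, we get $P(E,\cdot)\ge P(H_0,\cdot)$ on $\X\times\{0\}$. \par
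It remains to prove that $P(F,O\times\{0\})=0$. Let $\chi_\epsilon(t)$ be $0$ for $t\le\epsilon$, $1$ for $t\ge2\epsilon$, and affine in between. By \eqref{Eglue},
\[
|D(\chi_\epsilon1_F)|(O\times(-r,r))\le P(F,O\times(0,r))+\frac1\epsilon\int_O\lambda^1(F^x\cap(0,2\epsilon))\,d\m(x).
\]
The last term tends to zero with $\epsilon$ by dominated convergence, because $u_F>0$ a.e. By lower semicontinuity, $P(F,O\times(-r,r))\le P(F,O\times(0,r))$. This proves \eqref{Epeel}. \par
Let $E$ be minimizing in $U$, and let $F'$ have locally finite perimeter and differ from $F$ only in a compact set $S\subset U$. Then $H_0\setminus F'$ is a competitor for $E$. By \eqref{Epeel} and \eqref{Esub},
\[
P(H_0,S)+P(F,S)\le P(E,S)\le P(H_0\setminus F',S)\le P(H_0,S)+P(F',S).\qedhere
\]
\end{proof}
\end{lemma}

\begin{proof}[Proof of items 1 and 2 of Theorem \ref{T2}]
Set $E_1:=E$. By Theorem \ref{T3}, $u_{E_1}$ is a.e.\ equal to a constant $a_1\in\R$. By Lemma \ref{Lpeel}, $E_2:=H_{a_1}\setminus E_1$ is minimizing in $\Y$ in the case of item 1, and locally minimizing in the case of item 2. By Theorem \ref{T3} again, $u_{E_2}$ is a constant $a_2$, and $a_2>a_1$ by Lemma \ref{Lpeel}. If $a_2=+\infty$ we stop. Otherwise we set $E_3:=H_{a_2}\setminus E_2$ and continue. \par
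We obtain a finite or infinite sequence $a_1<a_2<\cdots$. The slab $\X\times(a_k,a_{k+1})$ lies in $E$ for odd $k$, and in the complement of $E$ for even $k$. For each finite $a_k$ and each ball $B\subset\X$ we have $P(E,B\times\{a_k\})=\m(B)$. Since $E$ has locally finite perimeter, the $a_k$ cannot accumulate in $\R$. Hence $\partial E$ is the locally finite union of the slices $\X\times\{a_k\}$ with $a_k<+\infty$. This proves item 2. \par
For item 1 we have to show that $a_2=+\infty$. Suppose not. Let $h:=a_2-a_1$, and fix an integer $n\ge h$ and a ball $B$. Choose $\psi_1$ admissible for $B$ and, inductively, $\psi_{j+1}$ admissible for a ball containing $\supp(\psi_j)$, in such a way that $\Exc(\psi_j,\X)<\m(B)/n$. Near any given point, all the $\psi_j$ but at most one are constant. Therefore $\psi:=(\psi_1+\dots+\psi_n)\wedge h$ has compact support, equals $h$ on $B$, and satisfies $\Exc(\psi,\X)<\m(B)$. Consider the competitor
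\[
E':=E\setminus\{(x,t):a_1<t\le a_1+\psi(x)\}.
\]
Let $O\supset\supp(\psi)$ be open and bounded, let $b\in(a_2,a_3)$, and let $U:=O\times(-\infty,b)$. In $U$ we have $E'=\Epi(a_1+\psi)\setminus H_{a_2}$, and this set is empty over $B$. By \eqref{Esub},
\[
P(E',U)\le\A(\psi,O\setminus B)+\m(O\setminus B)\le2\m(O)-2\m(B)+\Exc(\psi,\X)<2\m(O)=P(E,U).
\]
This contradicts the minimality of $E$.
\end{proof}

In Theorem \ref{T1} the set $C$ is a boundary only locally. We now show that, in a half space, it is a boundary globally.

\begin{proposition}[Orientation]\label{Por}
Let $\X$ be a PI space such that $\Y$ has the two-sidedness property. Let $C\subset\X\times[t_0,\infty)$ be locally the boundary of a perimeter minimizing set. Then $C=\partial E$ for a locally perimeter minimizing set $E\subset H_{t_0}$.
\begin{proof}
\textbf{Step 1}: let $E_1,E_2$ be minimizing in an open set $U$, with $\partial E_1\cap U=\partial E_2\cap U$. We claim that near each point of $U$, $E_2$ coincides with $E_1$ or with its complement. \par
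Let $Q:=E_1\Delta E_2$ and let $y\in\partial^eQ\cap U$. Then $y\in\partial^eE_1\cup\partial^eE_2$. By (P3), $y$ belongs to both essential boundaries. The sets $E_1,E_2$ split $U$ into four parts of locally finite perimeter. Consider those parts that have positive upper density at $y$. Each of $1_{E_1}$, $1_{E_2}$ and $1_Q$ takes both values $0$ and $1$ on them. Since $1_Q=1_{E_1}+1_{E_2}$ modulo $2$, there must be at least three such parts. If $Q_1,Q_2$ are two of them, then
\[
y\in\partial^eQ_1\cap\partial^eQ_2\cap\partial^e(Q_1\cup Q_2).
\]
We apply the two-sidedness property, after intersecting with balls of finite perimeter compactly contained in $U$, and get $\mathcal H(\partial^eQ\cap U)=0$. By (P2), $P(Q,U)=0$, and the claim follows from (P1). \par
\textbf{Step 2}: let $\tilde\Y$ be the set of pairs $(y,[E]_y)$, where $[E]_y$ is the germ at $y$, modulo null sets, of a set $E$ which is minimizing near $y$ and satisfies $\partial E=C$ near $y$. We give $\tilde\Y$ the topology generated by the sets $\{(y,[E]_y):y\in U\}$, with $U$ open. By the hypothesis on $C$ and Step 1, the projection $\tilde\Y\to\Y$ is a two-sheeted covering. \par
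The empty set defines a continuous section over $\{t<t_0\}$. By the homotopy lifting property, applied along the vertical lines, it extends to a continuous section over $\X\times\R$. This section is represented locally by minimizing sets that agree a.e.\ on the overlaps of their domains. Countably many of these domains cover $\Y$, so the local sets glue to the required set $E$.
\end{proof}
\end{proposition}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Let $C$ lie in a half space and be locally the boundary of a perimeter minimizing set. By Proposition \ref{Por}, $C=\partial E$ with $E$ locally minimizing and contained in a half space. If $E$ is negligible, $C$ is empty. Otherwise item 2 applies. Conversely, if $D$ is locally finite, then near each point $\X\times D$ is either empty or equal to some $\partial H_a$, and $H_a$ is minimizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
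The space $\X$ is a PI space, hence irreducible, and it is $M$-parabolic by \eqref{Eupper}. The product $\Y$ is an $\RCD(K\wedge0,N+1)$ space. So it has the two-sidedness property, and it has differentiable total variation by Proposition \ref{PRCD}. We conclude by Theorem \ref{T2}.
\end{proof}

\section{Applications}\label{S6}
In this section, we say that $\X$ has the Half Space Property if the equivalence in Theorem \ref{T1} holds for $\X$.

\begin{proof}[Proof of Theorem \ref{T4}]
The weighted manifold $\M$ satisfies the hypotheses of Proposition \ref{PPI}. The product $\M\times\R$ has the two-sidedness property by the classical theorem of De Giorgi and Federer. By Theorem \ref{T2}, $\M$ has the Half Space Property. A properly embedded minimal hypersurface meeting the boundary orthogonally is locally the boundary of a perimeter minimizing set \cite[Corollary 6.5]{CM}; this fact involves no assumption on the curvature or on the shape of the boundary. So $S$ is a union of slices, and it is connected.
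\end{proof}

The next two results use calibrations. Let $z$ be a vector field of norm at most $1$ which is weakly divergence free with respect to $\m_\times$. Approximating $1_F$ by Lipschitz functions, one gets $\int_Fd\eta(z)\,d\m_\times\le\int\eta\,dP(F,\cdot)$ for every non-negative $\eta\in\Lip_c$. We say that $z$ calibrates $E$ if equality holds for $F=E$. Taking $\eta=1$ near $E\Delta F$ shows that a calibrated set is minimizing. \par
The mechanism behind the next proposition is the one used by Eriksson-Bique and Sarsa \cite[Theorem 7.2]{ES} to disprove the sheaf property of $p$-harmonic functions on $(\R^2,\ell^1)$.

\begin{proposition}[Normed planes]\label{Pnorm}
The plane $\R^2$, with a norm $\|\cdot\|$ and the Lebesgue measure, has the Half Space Property if and only if $\|\cdot\|$ is strictly convex.
\begin{proof}
The space is a parabolic PI space, and its product with $\R$ has the two-sidedness property. If the norm is strictly convex, we apply Proposition \ref{PPI} and Theorem \ref{T2}. \par
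Otherwise the unit circle contains a segment, and we can choose linear coordinates $(x,y)$ such that $\|(1,s)\|=1$ for $|s|\le1$. Then $dx$ has dual norm $1$. Let $E:=\{t>e^x\}\subset H_0$, fix $y_0\in\R$, and define
\[
\sigma(x):=\frac{e^x}{\sqrt{1+e^{2x}}},\qquad s(x,y):=-\frac{y-y_0}{1+e^{2x}},\qquad z:=\big(\sigma,\ \sigma s,\ -\sqrt{1-\sigma^2}\big).
\]
Since $\sigma'/\sigma=(1+e^{2x})^{-1}$, we have $\operatorname{div}z=\sigma'+\sigma\,\partial_ys=0$. In the slab $\{|y-y_0|<1\}$ we have $|s|<1$, so $z$ has norm $1$ there. Moreover, the covector $d(e^x-t)$ takes the value $\sqrt{1+e^{2x}}$ on $z$, and this is its dual norm. Hence $z$ calibrates $E$ in the slab. As $y_0$ is arbitrary, $E$ is locally perimeter minimizing, but $\partial E$ is not a union of slices.
\end{proof}
\end{proposition}

\begin{example}[Two-sidedness is needed]\label{Etree}
Let $\X$ be the tree obtained from $[0,\infty)$ by attaching a unit segment $J_k$ at each integer $k\ge1$, with the path metric. Put $a_k:=2^{-k}$. Let $\m$ have density $w(x)=a_k+x-k$ on $(k,k+1)$ for $k\ge0$, and density $w=a_k$ on $J_k$. This is a parabolic PI space which satisfies the hypotheses of Proposition \ref{PPI}. \par
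For $k\ge1$ define $f_k:[k,k+1]\to\R$ by
\[
f_k'=-\frac{a_k}{\sqrt{w^2-a_k^2}},\qquad f_1(1)=0,\qquad f_{k+1}(k+1)=f_k(k+1)-a_k.
\]
Let $C$ be the union of the graphs of the $f_k$, of the vertical segments joining consecutive graphs, and of the half line $\{1\}\times[0,\infty)$. The oscillation of $f_k$ is $a_k\operatorname{arccosh}(1+1/a_k)$, which is summable. So $C$ is a closed subset of a half space, and it contains no slice. \par
We check that $C$ is locally the boundary of a perimeter minimizing set. Orient the edges away from $0$, and consider fields of the form $z=(q/w,\sqrt{1-q^2/w^2})$, where $q\in[0,w]$ is constant on each edge. Such a field is divergence free near $\{k\}\times\R$ if the value of $q$ on $(k-1,k)$ is the sum of its values on $(k,k+1)$ and on $J_k$. If $q=a_k$ on $(k,k+1)$, then $z$ is the upward unit normal to the graph of $f_k$.
\begin{itemize}
\item Near the points of the graph of $f_k$ with $x<k+1$, and near the vertical half line when $k=1$, $C$ is the boundary of the complement of $\{k<x<k+1,\ t>f_k(x)\}$. Pushing the vertical wall slightly into the edge $(k,k+1)$ shows that its perimeter per unit height is at most $a_k$. The set is calibrated by the field with $q=a_k$ on $(k-1,k+1)$ and $q=0$ on $J_k$.
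\item Near a point $(k,t)\in C$ with $k\ge2$ and $t>f_k(k)$, $C$ is the boundary of $\{k-1<x<k,\ t<f_{k-1}(x)\}$. Pushing the wall slightly into the other two edges shows that its perimeter per unit height is at most $2a_k=a_{k-1}$. The set is calibrated by the field with $q=a_{k-1}$ on $(k-1,k)$ and $q=a_k$ on the other two edges.
\end{itemize}
These cases cover $C$, so $\X$ does not have the Half Space Property.
\end{example}

\begin{example}[The two-sided converse fails]\label{Eline}
Let $\X:=[0,\infty)$ with the measure $w\lambda^1$, where
\[
w(x):=1+\frac1{1+x^2}+x^4\sin^2(\pi x).
\]
Then $w>1$, $\liminf_{x\to\infty}w(x)=1$, and $\int_0^\infty w^{-1}\,dx<+\infty$. \par
For $c\in(0,1]$ and $p\in\R$ we have $w(\sqrt{1+p^2}-1)\ge c|p|-c^2/w$. An admissible function goes from $1$ to $0$, so its excess is at least $c-c^2\int_0^\infty w^{-1}\,dx$. This is positive for small $c$, so $\X$ is not $M$-parabolic. \par
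Nevertheless, $\X$ has the Half Space Property. Let $C$ lie in a half space and be locally the boundary of a perimeter minimizing set. The weight $w$ is smooth and even. By reflection and the classical regularity theory in the plane, $C$ is a locally finite disjoint union of properly embedded geodesics of $w^2(dx^2+dt^2)$, which meet $\{x=0\}$ orthogonally. Parametrize one of them by Euclidean arc length $s$. By Clairaut's relation, $\kappa:=w(x)\,t'$ is constant. If $\kappa=0$, the curve is a slice. \par
Suppose that $\kappa\ne0$. Then the curve does not meet $\{x=0\}$, it is defined for all $s\in\R$, and we may assume that $t$ is strictly decreasing. Since $t$ is bounded below and the curve is proper, $x\to\infty$ as $s\to+\infty$. As $|\kappa|\le w(x)$ along the curve, we get $|\kappa|\le1$. Hence $x'^2=1-\kappa^2/w^2\ge1-w^{-2}>0$, and so $x'>0$ everywhere. For $s\le0$ the function $x$ then stays in $[0,x(0)]$, where $x'$ is bounded below by a positive constant. This is impossible, so $C$ is a locally finite union of slices.
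\end{example}

\end{document}
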